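\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^\infty}
\newcommand{\om}{\Omega}
\newcommand{\s}{\Sigma}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ph}{Ph}
\DeclareMathOperator{\cat}{cat}

\title[Phantom maps into co-H-spaces]{An elementary proof of the existence of phantom maps into co-H-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schwass proved that a nilpotent co-H-space of finite type with nonzero rational homology in some degree above one receives an essential phantom map from a finite type domain. His proof uses functorial decompositions of looped co-H-spaces and Iriye's theorem for suspensions, which in turn uses Morava K-theory. We give a short proof that needs neither. It rests on a Hopf invariant and on counting the base $p$ digits in the degree of a Steenrod operation. We also show that the theorem fails for spaces of Lusternik--Schnirelmann category two.
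\end{abstract}

\maketitle

\section{Introduction}

Spaces and maps are pointed, and spaces have the homotopy types of CW complexes. A space has \textbf{finite type} if its homotopy groups and integral homology groups are finitely generated in each degree. A \textbf{phantom map} is a map $X\to Y$ that is nullhomotopic on every skeleton of $X$, and $\Ph(X,Y)$ denotes the set of homotopy classes of such maps. A phantom map is \textbf{essential} if it is not itself nullhomotopic.

Gray \cite{Gray} found essential phantom maps $\CP\to S^3$. Iriye showed that the sphere is typical of suspensions in this respect.

\begin{thm}[\cite{Iriye}]\label{thmIriye}
A nilpotent suspension of finite type with nonzero rational homology in some degree above one receives an essential phantom map from some $K(\ZZ,m)$.
\end{thm}

Schwass extended this to co-H-spaces. The aim of this note is to give a simpler proof of his theorem.

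\begin{thm}[{\cite[Theorem 1.3]{Schwass}}]\label{thmMain}
Let $Y$ be a nilpotent co-H-space of finite type such that $H_i(Y;\QQ)\neq0$ for some $i>1$. Then $\Ph(X,Y)\neq\ast$ for some finite type domain $X$, which can be taken to be $K(\ZZ,m)$ for some $m$.
\end{thm}

The finite type hypothesis on $Y$ appears in the abstract of \cite{Schwass} and in the text introducing the theorem, though not in the displayed statement. It cannot be dropped; see Example \ref{exRational}.

Iriye's proof rests on the computation by Ravenel and Wilson \cite{RW} of the Morava K-theories of Eilenberg--Mac Lane spaces. Schwass uses Theorem \ref{thmIriye} and a $p$-local variant of it, two splitting theorems for phantom maps, and the decompositions of tensor algebras and looped co-H-spaces obtained in \cite{SW,STW,GTW}. We use none of these results, so Theorem \ref{thmIriye} is reproved as a special case.

Like the earlier proofs, ours starts from the general criterion of McGibbon and Roitberg: if $Y$ receives no essential phantom maps from finite type domains, then there is a rational equivalence $\prod K(\ZZ,m_\alpha)\to\om Y$. Our main observation is that a map
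\[
\s K(\ZZ,m)\longrightarrow\s(A\wedge B),
\]
with $A$ and $B$ connected and of finite type, is always zero on $H_{m+1}(-;\QQ)$. The Hopf invariant of a map $\s K(\ZZ,m)\to Y$ has exactly this form. It follows that the rational Hurewicz map of $Y$ is injective, and so $Y$ is rationally an odd sphere. One reduced power then gives a contradiction. This last step is a shortened form of the argument for \cite[Proposition 4.5]{Schwass}, for which Schwass credits an insight of Iriye.

Co-H-spaces are the spaces of Lusternik--Schnirelmann category at most one, and Schwass asks whether Theorem \ref{thmMain} holds for all spaces of finite category \cite[Question 1.4]{Schwass}. Example \ref{exCat} shows that it does not.

Section \ref{secPrelim} states the classical results that we quote. Section \ref{secSmash} proves the observation about smash products, Section \ref{secProof} deduces Theorem \ref{thmMain}, and Section \ref{secExamples} contains the two examples.

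\section{Preliminaries}\label{secPrelim}

We abbreviate $K(\ZZ,m)$ to $K_m$, and write $\iota_m$ for its fundamental class and $\sigma$ for the suspension isomorphism in cohomology. An integral class and its mod $p$ reduction have the same name.

\subsection{Background on Phantom Maps}

The only fact about phantom maps that we need is the following; see also the survey \cite{McG}.

\begin{thm}[\cite{MR}]\label{thmMR}
Let $Y$ be simply connected and of finite type. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\Ph(X,Y)=\ast$ for every finite type domain $X$;
\item $\Ph(K_m,Y)=\ast$ for every $m$;
\item there is a rational equivalence $\prod_\alpha K_{m_\alpha}\to\om Y$.
\end{enumerate}
\end{thm}

\subsection{Background on Co-H-Spaces}

Cup products of positive-degree classes vanish in a co-H-space. We also use two properties of the evaluation map $\ev:\s\om Y\to Y$.

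\begin{thm}\label{thmEv}
Let $Y$ be a connected space.
\begin{enumerate}[(1)]
\item {\rm\cite{Ganea}} If $Y$ is a co-H-space, there is a map $s:Y\to\s\om Y$ with $\ev\circ s\simeq\mathrm{id}$.
\item {\rm\cite{BM}} If $Y$ is simply connected, the homotopy fiber of $\ev$ is the join $\om Y\ast\om Y\simeq\s(\om Y\wedge\om Y)$.
\end{enumerate}
\end{thm}

\subsection{Background on Steenrod Operations}\label{secSteenrod}

References for this material are \cite{Milnor} and \cite[Chapter 1]{Schwartz}. Let $p$ be an odd prime. Given a monomial
\[
\gamma=\beta^{\epsilon_0}\PP^{r_1}\beta^{\epsilon_1}\cdots\PP^{r_k}\beta^{\epsilon_k}
\qquad(k\geq0,\ r_i\geq1,\ \epsilon_i\in\{0,1\}),
\]
put $a_0=\epsilon_0$ and $a_i=r_i-pr_{i+1}$ for $1\leq i\leq k$, where $r_{k+1}=0$. The monomial is \textbf{admissible} if $a_i\geq\epsilon_i$ for all $i$, and its \textbf{excess} is then
\[
e(\gamma)=\sum_{i=0}^k(2a_i-\epsilon_i).
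\]
The admissible monomials span the mod $p$ Steenrod algebra, and an admissible $\gamma$ vanishes on all classes of degree less than $e(\gamma)$. The sum $\sum a_i(p^i-1)$ telescopes to $(p-1)\sum r_i$, so the degree of $\gamma$ is
\begin{equation}\label{eqDegree}
|\gamma|=\sum_{i=0}^k\epsilon_i+2(p-1)\sum_{i=1}^k r_i=2\sum_{i=0}^ka_ip^i-e(\gamma).
\end{equation}

The Milnor primitives $Q_0=\beta,Q_1,Q_2,\dots$ are elements of the Steenrod algebra that act as graded derivations. On $H^\ast(B\ZZ/p;\FF_p)=\Lambda(u)\otimes\FF_p[v]$, where $|u|=1$ and $v=\beta u$, they act by $Q_ju=v^{p^j}$ and $Q_jv=0$.

\section{Maps into Smash Products}\label{secSmash}

In this section we find a Steenrod operation that distinguishes $\iota_m$ from every product of two integral classes of positive degree. Sorting Steenrod operations by the digits of their degrees is an old device. It goes back to Serre's work on Eilenberg--Mac Lane spaces \cite{Serre} and is familiar in the theory of unstable modules \cite{Schwartz}.

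\begin{prop}\label{propSmash}
Let $A$ and $B$ be connected spaces of finite type, and let $m\geq1$. Every map $h:\s K_m\to\s(A\wedge B)$ is zero on $H_{m+1}(-;\QQ)$.
\end{prop}

The operation is supplied by the following lemma.

\begin{lem}\label{lemTheta}
Let $m\geq2$ and let $p>3m$ be prime. Put $t=1+p+\dots+p^{m-2}$ and
\[
\theta=\PP^tQ_{m-2}\cdots Q_1,
\]
so that $\theta=\PP^1$ when $m=2$. Then, in mod $p$ cohomology,
\begin{enumerate}[(1)]
\item $\theta\iota_m\neq0$, and
\item $\theta(x\times y)=0$ whenever $x$ and $y$ are integral classes of positive degrees with $|x|+|y|=m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the cohomology of $(B\ZZ/p)^{m-1}$ consider $z=\beta(u_1\cdots u_{m-1})$. Being a Bockstein, $z$ is the reduction of an integral class of degree $m$, so it is pulled back from $\iota_m$. The derivation property gives the standard formula
\[
Q_{m-2}\cdots Q_1z=\sum_\tau\pm\,v_{\tau(1)}\,v_{\tau(2)}^p\cdots v_{\tau(m-1)}^{p^{m-2}},
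\]
where $\tau$ runs over the permutations of $\{1,\dots,m-1\}$. The monomials are distinct, so this is a nonzero element of degree $2t$ in $\FF_p[v_1,\dots,v_{m-1}]$. Its $p$th power is $\theta z$, which is therefore nonzero. Hence $\theta\iota_m\neq0$. We also see that $\theta$ takes classes of degree $m$ to classes of degree
\begin{equation}\label{eqTarget}
2pt=2p+2p^2+\dots+2p^{m-1}.
\end{equation}

(2) Let $x$ be an integral class of degree $n\geq1$, and let $\gamma$ be an admissible monomial with $\gamma x\neq0$. In the notation of Section \ref{secSteenrod} we have $e(\gamma)\leq n$, and $\epsilon_k=0$ because $\beta x=0$. We claim that $\sum a_i\leq n-1$. If $k=0$, the sum is zero. If $k\geq1$, then $a_k=r_k>\epsilon_k$ and $a_i\geq\epsilon_i$ for all $i$, so $\sum a_i<e(\gamma)\leq n$. By \eqref{eqDegree},
\[
|\gamma x|=\bigl(n-e(\gamma)\bigr)+2\sum a_ip^i.
\]
Thus $|\gamma x|$ is an integer between $0$ and $n$ plus twice a sum of at most $n-1$ powers of $p$, counted with repetition.

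The same applies to $y$. By the Cartan formula, $\theta(x\times y)$ is a linear combination of classes $\gamma x\times\gamma'y$ with $\gamma$ and $\gamma'$ admissible. The degree of a nonzero class of this kind has the form
\[
c+2p^{j_1}+\dots+2p^{j_\ell},\qquad 0\leq c\leq m,\quad 0\leq\ell\leq m-2.
\]
Since $c+2\ell<p$, there are no carries when this sum is written in base $p$. It therefore has at most $m-2$ nonzero digits outside the units place. The degree \eqref{eqTarget} has $m-1$ such digits, so $\theta(x\times y)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propSmash}]
By the K\"unneth theorem, $H^{m+1}(\s(A\wedge B);\QQ)$ is spanned by classes $\sigma(x\times y)$, where $x$ and $y$ are integral classes of positive degrees adding up to $m$. In particular we may assume $m\geq2$. For such a class write
\[
h^\ast\sigma(x\times y)=d\,\sigma\iota_m,\qquad d\in\ZZ.
\]
Reduce this equation modulo a prime $p>3m$ and apply $\theta$. By Lemma \ref{lemTheta}, $p$ divides $d$. This holds for infinitely many primes, so $d=0$. Thus $h$ is zero on $H^{m+1}(-;\QQ)$, and dually on $H_{m+1}(-;\QQ)$.
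\end{proof}

\section{Proof of Theorem \ref{thmMain}}\label{secProof}

Throughout this section $Y$ is a co-H-space of finite type, and $s:Y\to\s\om Y$ is a homotopy section of $\ev$. We first dispose of the fundamental group. The lemma is not new (compare \cite{HMR}), but the proof is brief.

\begin{lem}\label{lemSimply}
If $Y$ is nilpotent and $H_i(Y;\QQ)\neq0$ for some $i>1$, then $Y$ is simply connected.
\end{lem}

\begin{proof}
Like any suspension, $\s\om Y$ is equivalent to the wedge of a simply connected space $W$ with some circles. Its fundamental group $F$ is free, and its universal cover is equivalent to $\bigvee_FW$, with $F$ permuting the summands freely. For $j\geq2$, any $\alpha\in\pi_j(\s\om Y)$ is carried by finitely many summands. If $1\neq g\in F$, some power of $g$ moves this finite set of summands off itself. So if $g$ fixes $\alpha$, then $\alpha$ is carried by each of two disjoint sets of summands, and collapsing one set shows that $\alpha=0$.

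The map $s$ is injective on all homotopy groups and respects the action of $\pi_1$. Hence $\pi_1(Y)$ is free, and if it is nontrivial it fixes no nonzero element of $\pi_j(Y)$ for $j\geq2$. A nilpotent action on a nonzero group has a nonzero fixed element, so these groups would all vanish. Then $Y$ would be equivalent to a wedge of circles, contrary to the hypothesis on homology.
\end{proof}

The theorem will follow from two propositions about maps $f:K_m\to\om Y$. We write $\hat f=\ev\circ\s f:\s K_m\to Y$ for the adjoint of $f$. The lift $h$ in the next proof is a form of the Berstein--Hilton Hopf invariant \cite{BH} of $\hat f$.

\begin{prop}\label{propHopf}
Suppose $Y$ is simply connected and $f:K_m\to\om Y$ is nonzero on $H_m(-;\QQ)$, where $m\geq1$. Then $\hat f$ is nonzero on $H_{m+1}(-;\QQ)$.
\end{prop}

\begin{proof}
Composition with $\ev$ takes both $\s f$ and $s\hat f$ to $\hat f$. Their difference in the group $[\s K_m,\s\om Y]$ therefore lifts to the homotopy fiber of $\ev$. By Theorem \ref{thmEv}, the lift is a map
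\[
h:\s K_m\longrightarrow\s(\om Y\wedge\om Y).
\]
Since $\om Y$ is connected and of finite type, Proposition \ref{propSmash} shows that $h$ is zero on $H_{m+1}(-;\QQ)$. Hence $s_\ast\hat f_\ast=(\s f)_\ast\neq0$ in this degree.
\end{proof}

The second proposition adapts the proof of \cite[Proposition 4.5]{Schwass}. Restricting to $\CP$ removes the need for a splitting of $\om Y$ and for the Bockstein spectral sequence.

\begin{prop}\label{propPower}
Suppose $Y$ is simply connected and $f:K_{2n}\to\om Y$ is nonzero on $H_{2n}(-;\QQ)$, where $n\geq1$. Then $H^{2np+1}(Y;\QQ)\neq0$ for all large primes $p$.
\end{prop}

\begin{proof}
Let $x$ generate $H^2(\CP;\ZZ)$, and let $\kappa:\CP\to K_{2n}$ classify $x^n$. Consider the composite
\[
\psi:\s\CP\xrightarrow{\ \s\kappa\ }\s K_{2n}\xrightarrow{\ \hat f\ }Y\xrightarrow{\ s\ }\s\om Y.
\]
On $H_{2n+1}(-;\QQ)$ the first map is an isomorphism, the second is nonzero by Proposition \ref{propHopf}, and the third is injective. So there is a class $w\in H^{2n}(\om Y;\ZZ)$ with $\psi^\ast\sigma w=d\,\sigma(x^n)$ for some $d\neq0$. Modulo any odd prime $p$ not dividing $d$,
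\[
\psi^\ast\sigma(w^p)=\psi^\ast\PP^n\sigma w=d\,\PP^n\sigma(x^n)=d\,\sigma(x^{np})\neq0.
\]
Thus the class $s^\ast\sigma(w^p)\in H^{2np+1}(Y;\ZZ)$ has nonzero image in the torsion-free group $H^{2np+1}(\s\CP;\ZZ)$, and so it has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Lemma \ref{lemSimply}, $Y$ is simply connected. Suppose that $\Ph(K_m,Y)=\ast$ for every $m$. Theorem \ref{thmMR} gives a rational equivalence
\[
g:E=\prod_\alpha K_{m_\alpha}\longrightarrow\om Y.
\]

We claim that the rational Hurewicz map of $Y$ is injective. Let $\xi$ be a nonzero element of $\pi_{m+1}(Y)\otimes\QQ$. After rescaling, $\xi$ is adjoint to the image under $g$ of a nonzero element of $\pi_m(E)$. That element extends, one coordinate at a time, to a map $j:K_m\to E$. Some coordinate of $j$ is a self-map of $K_m$ of nonzero degree, so $j$, and hence $f=gj$, is nonzero on $H_m(-;\QQ)$. By Proposition \ref{propHopf}, $\hat f$ is nonzero on $H_{m+1}(\s K_m;\QQ)$. This group is spanned by the class of the bottom sphere, which $\hat f$ takes to the Hurewicz image of $\xi$. The claim follows.

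Choose a left inverse $H_q(Y;\QQ)\to\pi_q(Y)\otimes\QQ$ to the Hurewicz map in each degree $q\geq2$. Viewed as cohomology classes, these define a rational equivalence
\[
Y\longrightarrow\prod_{q\geq2}K(\pi_q(Y)\otimes\QQ,q).
\]
So $H^\ast(Y;\QQ)$ is the free graded-commutative algebra on the dual of $\pi_\ast(Y)\otimes\QQ$. Since cup products vanish, this algebra has no even generator and at most one odd generator. By hypothesis it has at least one generator. Hence $\widetilde H^\ast(Y;\QQ)$ and $\pi_\ast(Y)\otimes\QQ$ are both one-dimensional and concentrated in a degree $2n+1\geq3$.

It follows that $E=K_{2n}$. Proposition \ref{propPower}, applied to $g$, now shows that $H^{2np+1}(Y;\QQ)\neq0$ for all large primes $p$. This is a contradiction.
\end{proof}

\section{Examples}\label{secExamples}

We close with two examples that mark the limits of Theorem \ref{thmMain}. The first concerns the finite type hypothesis.

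\begin{ex}\label{exRational}
The rational sphere $S^3_\QQ$ is a simply connected suspension with $H_3(S^3_\QQ;\QQ)\neq0$. It is also a $K(\QQ,3)$. A class in $H^3(X;\QQ)$ that vanishes on the $3$-skeleton of $X$ is zero, so $\Ph(X,S^3_\QQ)=\ast$ for every $X$.
\end{ex}

The second gives a negative answer to \cite[Question 1.4]{Schwass}. The idea is to attach one more cone in order to kill the rational classes produced by Proposition \ref{propPower}.

\begin{ex}\label{exCat}
There is a simply connected space $Y$ of finite type with $\cat(Y)=2$ and $H_3(Y;\QQ)\neq0$ such that $\Ph(X,Y)=\ast$ for every finite type domain $X$.

For $j\geq2$, the map $(S^2)^j\to\CP$ classifying the sum of the two-dimensional generators has degree $j!$ on $H_{2j}$. The top cell of $(S^2)^j$ splits off after one suspension, so we obtain a map $S^{2j+1}\to\s\CP$ of degree $j!$ on $H_{2j+1}$. Define $Y$ by the cofiber sequence
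\[
\bigvee_{j\geq2}S^{2j+1}\longrightarrow\s\CP\longrightarrow Y.
\]
Then $Y$ is simply connected, and its nonzero reduced homology groups are $H_3(Y;\ZZ)=\ZZ$ and $H_{2j+1}(Y;\ZZ)=\ZZ/j!$ for $j\geq2$. So $Y$ has finite type and is rationally a $3$-sphere. The adjoint $K_2=\CP\to\om Y$ of the inclusion is an isomorphism on $\pi_2$, and hence a rational equivalence. By Theorem \ref{thmMR}, $\Ph(X,Y)=\ast$ for every finite type domain $X$.

Attaching a cone raises category by at most one \cite[Chapter 1]{CLOT}, so $\cat(Y)\leq2$. Theorem \ref{thmMain} shows that $Y$ is not a co-H-space, and therefore $\cat(Y)=2$.
\end{ex}

\end{document}
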